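\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\oV}{\overline{V}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rad}{Rad}
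\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GK}{GKdim}

\begin{document}

\title[Irreducible generalized conformal modules]{Classification of finite
irreducible generalized conformal modules over finite Lie conformal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{17B10, 17B68, 17B69}
\keywords{Lie conformal algebras, Virasoro conformal algebra, generalized
conformal modules, Weyl algebra, Gelfand--Kirillov dimension}

\begin{abstract}
Wu and Hong classified the generalized conformal modules over the Virasoro
conformal algebra $Vir$ that are free of rank one, and constructed irreducible
modules $V_{a,b,C(\p)}$ of each finite rank. We prove that every finite
non-trivial irreducible generalized conformal module over $Vir$ belongs to their
family. This follows from a classification of all irreducible modules of
Gelfand--Kirillov dimension less than two over the Lie algebra $W_1$. We then
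classify the finite irreducible generalized conformal modules over an arbitrary
finite Lie conformal algebra. The non-trivial ones are exactly the twists, by
finite irreducible modules over the Weyl algebra, of two kinds of modules: finite
non-trivial irreducible conformal modules, and modules induced from non-trivial
finite-dimensional irreducible modules over the annihilation Lie algebra. All
isomorphisms between these twists are determined.
\end{abstract}

\maketitle

\section{Introduction}

Lie conformal algebras, due to Kac \cite{K}, encode the commutators of local
fields. The structure of the finite ones was described by D'Andrea and Kac
\cite{DK}, and the finite irreducible conformal modules over the Virasoro
conformal algebra $Vir$ and the current algebras $\Cur\g$ were found by Cheng and
Kac \cite{CK}. In a conformal module, $x_\la v$ is a polynomial in $\la$. If power
series are allowed, one obtains the {\bf generalized conformal modules}, which
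correspond to arbitrary modules over the extended annihilation Lie algebra.

Wu and Hong \cite{WH} recently took up the study of these modules for $Vir$. They
showed that a non-trivial module which is free of rank one over $\C[\p]$ is a
conformal module twisted by a factor $e^{q(\p+\la)-q(\p)}$. In rank $n$ they
introduced the modules
\[
V_{a,b,C(\p)}=\C[\p]^n,\qquad
L_\la=(\p+a\la+b)\,e^{\la(\frac{d}{d\p}+C(\p))},\qquad C(\p)\in\C[\p]^{n\times n},
\]
decided which of them are irreducible or isomorphic, and proved that irreducible
ones exist for every $n$. They also described the torsion modules of corank one.
Their work leaves open the classification in rank $n\geq2$, and the classification
over other Lie conformal algebras. We solve both problems, the second for all
finite Lie conformal algebras.

First, we prove that every finite non-trivial irreducible generalized conformal
module over $Vir$ is some $V_{a,b,C(\p)}$ (Corollary \ref{cor-finite}). Finite
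generation is in fact not needed for a classification. Theorem \ref{thm-vir} shows
that the following properties of a non-trivial irreducible module are equivalent:
its rank and its $\p$-eigenspaces are finite-dimensional; its Gelfand--Kirillov
dimension is less than two; it is the non-trivial irreducible subquotient of a
tensor module built from an irreducible module over the Weyl algebra $\D$. This
covers free and torsion modules at once, and the bound two is sharp.

Second, we show that a generalized conformal module $M$ can be twisted by any
$\D$-module $P$, giving a module $M_P=M\ot_{\C[\p]}P$. Our main result, Theorem
\ref{thm-main}, concerns an arbitrary finite Lie conformal algebra $\A$. Its finite
non-trivial irreducible generalized conformal modules are exactly the $M_P$, where
$P$ is irreducible and finite over $\C[\p]$, and $M$ is either a finite non-trivial
irreducible conformal module or is induced from a non-trivial finite-dimensional
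irreducible module over the annihilation Lie algebra. The pair $(M,P)$ is unique up
to a shift by one complex number. The second kind of $M$ does not occur for $Vir$,
but it cannot be omitted for current algebras. The table below shows the outcome in
the basic cases, with $\g$ semisimple.
\[
\begin{array}{c|c}
\A & \text{finite non-trivial irreducible generalized conformal modules}\\ \hline
Vir,\ \ Vir\ltimes\Cur\g & \text{twists of conformal modules}\\
\Cur\g & P\ot(\text{tensor product of evaluation modules})\\
\text{solvable} & P\ot(\text{character})
\end{array}
\]
The irreducible $\D$-modules enter as parameters. We do not study them further,
and refer to Block \cite{B} for their description.

Several earlier works on the Lie algebras $W_n$ of polynomial vector fields are
close to our treatment of $Vir$. The irreducibility of tensor modules was studied
by Liu, Lu and Zhao \cite{LLZ}. Liu and Zhao \cite{LZ} split a localization of
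$U(W_n)$ into a Weyl algebra and a centralizer, and related the centralizer to
Whittaker and cuspidal modules; see also \cite{ZL}. We use this splitting together
with Mathieu's classification of weight modules \cite{M}. Liu \cite{L} has applied
a similar splitting to modules of minimal Gelfand--Kirillov dimension over
finite-dimensional simple Lie algebras. Irreducible modules that are finitely
generated over the Cartan subalgebra, rather than over $\C[L_{-1}]$, are treated in
\cite{GLLZ}. For general $\A$, our use of abelian ideals is modelled on the
Cartan--Jacobson theorem, whose conformal version is in \cite{DK}.

Section 2 collects the results that we quote and defines the twist. Section 3
deals with $Vir$, and Section 4 with arbitrary finite Lie conformal algebras.

All vector spaces and unmarked tensor products are over $\C$, and associative
algebras are unital. A $\C[\p]$-module $V$ is {\bf finite} if it is finitely
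generated, and its {\bf rank} is $\dim_{\C(\p)}\C(\p)\ot_{\C[\p]}V$.

\section{Preliminaries on generalized conformal modules and the Weyl algebra}

In this section, we fix notation, state the known results on which the paper
depends, and extend the twisted construction of \cite{WH} to higher rank.

\subsection{Generalized conformal modules}
Let $\A$ be a Lie conformal algebra. Its annihilation Lie algebra $\Lie(\A)^+$ is
spanned by the coefficients of the series $x_\la=\sum_{k\geq0}x_{(k)}\la^k/k!$,
which are linear in $x\in\A$ and subject to $(\p x)_\la=-\la x_\la$. The brackets
of $\Lie(\A)^e=\C\p\ltimes\Lie(\A)^+$ are
\begin{equation}\label{eq-br}
[x_\la,y_\mu]=[x_\la y]_{\la+\mu},\qquad [x_\la,\p]=\la x_\la .
\end{equation}
A {\bf generalized conformal module} over $\A$ is the same thing as a
$\Lie(\A)^e$-module \cite{K,WH}. We often call it simply an $\A$-module. It is
{\bf conformal} if every $x_\la v$ is a polynomial in $\la$, and {\bf trivial} if
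every $x_\la$ acts as zero.

For $Vir=\C[\p]L$, with $[L_\la L]=(\p+2\la)L$, the annihilation Lie algebra is the
simple Lie algebra $W_1=\C[t]\frac{d}{dt}$. It has the basis
$L_i=L_{(i+1)}=-t^{i+1}\frac{d}{dt}$, $i\geq-1$, and $[L_i,L_j]=(i-j)L_{i+j}$. The
element $L_{-1}-\p$ is central in $\Lie(Vir)^e$. For $\Cur\g=\C[\p]\ot\g$, with
$[g_\la g']=[g,g']$, the annihilation Lie algebra is $\g[t]$. In $Vir\ltimes\Cur\g$
one has $[L_\la g]=(\p+\la)g$, and $W_1$ acts on $\g[t]$ by derivations of $\C[t]$.

\begin{pro}\label{pro-known}
\begin{enumerate}
\item \cite{CK} The finite non-trivial irreducible conformal modules over $Vir$ are
the modules $M_{a,b}=\C[\p]v$, $L_\la v=(\p+a\la+b)v$, with $a\neq0$.
\item \cite{DK} A finite Lie conformal algebra $\A$ has a largest solvable ideal
$\Rad\A$. The quotient $\A/\Rad\A$ is a finite direct sum of algebras of the forms
$Vir$, $\Cur\g$ with $\g$ simple, and $Vir\ltimes\Cur\g$ with $\g$ semisimple,
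where $\dim\g<\infty$.
\item \cite{M} (see also \cite{XL}) An irreducible $W_1$-module on which $L_0$ is
diagonalizable with finite-dimensional eigenspaces is a subquotient of a module of
tensor densities $t^\beta\C[t^{\pm1}](dt)^s$, with $\beta,s\in\C$.
\end{enumerate}
\end{pro}

Part (b) of the next lemma is also in \cite[Section 2]{WH}.

\begin{lem}\label{lem-inj}
Let $V$ be an irreducible $\A$-module.
\begin{enumerate}
\item Let $z\in\End V$. If each operator from $\Lie(\A)^e$ is killed by a power of
$\ad z$, then $z$ is injective or locally nilpotent.
\item If $V$ is finite and non-trivial, then $V$ is free over $\C[\p]$.
\end{enumerate}
\end{lem}
\begin{proof}
In (a), the vectors killed by a power of $z$ form a submodule. In (b), suppose that
$V$ has torsion. Then some $\p-\alpha$ is not injective, so it is locally nilpotent
by (a), and $(\p-\alpha)^m=0$ for some $m$ by finiteness. Hence $(\ad\p)^{2m}=0$ on
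$\End V$. As $x_{(k)}$ is a multiple of $(\ad\p)^{2m}x_{(k+2m)}$, the module is
trivial.
\end{proof}

\subsection{Twisting by modules over the Weyl algebra}
Let $\D$ be the Weyl algebra generated by $\p$ and $T$ with $[T,\p]=1$. Then
$e^{\la T}\p=(\p+\la)e^{\la T}$. We use the following standard facts (see
\cite{B,MR}).

An irreducible $\D$-module has finite rank and linear growth. Either it is
torsion-free over $\C[\p]$, or it is one of the modules
$\Delta_\alpha=\D/\D(\p-\alpha)=\C[T]$, on which $\p=\alpha-\frac{d}{dT}$. In
particular, a finite irreducible $\D$-module is $\C[\p]^n$ with
$T=\frac{d}{d\p}+C(\p)$ for some $C(\p)\in\C[\p]^{n\times n}$. Since $\D$ has no
nonzero finite-dimensional modules, a module of this form is irreducible exactly
when $\C(\p)^n$ has no nonzero proper $T$-invariant $\C(\p)$-subspace.

The algebras $\D$ and $\D[\p^{-1}]$ are simple with center $\C$. Their quotients by
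nonzero left ideals have finite length, and their irreducible modules have only
scalar endomorphisms.

\begin{lem}\label{lem-iso}
Let $R$ be $\D$ or $\D[\p^{-1}]$. Let $V$ be an $R$-module which is irreducible
under $R$ together with a set $\Sigma$ of $R$-endomorphisms. Suppose that some
nonzero vector has a nonzero annihilator in $R$. Then $V=P\ot E$, where $P$ is an
irreducible $R$-module and $\Sigma$ acts irreducibly on the factor $E$.
\end{lem}
\begin{proof}
The vector generates an $R$-module of finite length, which contains an irreducible
submodule $P$. The sum of all copies of $P$ in $V$ is $\Sigma$-stable, so it equals
$V$. Take $E=\operatorname{Hom}_R(P,V)$.
\end{proof}

\begin{defi}
Let $M$ be an $\A$-module and $P$ a $\D$-module. The {\bf twist} of $M$ by $P$ is
\[
M_P=M\ot_{\C[\p]}P,\qquad x_\la(m\ot p)=x_\la m\ot e^{\la T}p .
\]
\end{defi}

The action is well defined, because both $\p m\ot p$ and $m\ot\p p$ are sent to
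$(\p+\la)(x_\la m\ot e^{\la T}p)$. Eq.~\eqref{eq-br} holds because
$e^{\la T}e^{\mu T}=e^{(\la+\mu)T}$. The twist of \cite{WH} is the case $P=\C[\p]$,
$T=\frac{d}{d\p}+q'(\p)$.

For $c\in\C$, let $M\{c\}$ be $M$ with the action $e^{c\la}x_\la$, and let $P\{c\}$
be $P$ with $T$ replaced by $T+c$. The twist of $M\{-c\}$ by $P\{c\}$ is again
$M_P$.

\section{Classification of irreducible generalized conformal modules over $Vir$
of Gelfand--Kirillov dimension less than two}

In this section, we classify the irreducible $Vir$-modules of slow growth. The
finite modules and the torsion modules of finite corank are obtained as special
cases.

For a $\D$-module $P$ and $a,b\in\C$, put $V(P;a,b)=(M_{a,b})_P$. This is the space
$P$ with
\[
L_\la=(\p+a\la+b)e^{\la T}.
\]
For irreducible $P$ and $a\neq0$, put $\oV(P;a,b)=V(P;a,b)$, with one exception:
$\oV(\Delta_{-b};1,b)$ is the quotient of $V(\Delta_{-b};1,b)$ by its trivial
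submodule $\ker(\p+b)=\C1$.

On an irreducible $Vir$-module, the central element $L_{-1}-\p$ acts by a scalar
$b$, by Dixmier's version of Schur's lemma. Replacing $\p$ by $\p+b$, both in the
module and in $\D$, we may assume in the proofs that $b=0$. We then work with
$U=U(W_1)$ and write $\p=L_{-1}$. The module $V(P;a,0)$ is the pullback of $P$ along
\[
\pi_a:U\to\D,\qquad L_\la\mapsto(\p+a\la)e^{\la T}.
\]
The module $t^\beta\C[t^{\pm1}](dt)^s$ is of this form, with $T=t$,
$\p=-\frac{d}{dt}$ and $a=1-s$.

The next proposition is essentially known \cite{CM,LLZ,WH}. We include a short
proof.

\begin{pro}\label{pro-tensor}
Let $P$ be an irreducible $\D$-module and $a\neq0$. Then $\oV(P;a,b)$ is
non-trivial and irreducible, and it determines $a$, $b$ and the isomorphism class
of $P$. Moreover, $(\p+b)P$ is a submodule of $V(P;0,b)$ isomorphic to
$\oV(P;1,b)$.
\end{pro}
\begin{proof}
The number $b$ is the value of $L_{-1}-\p$, and we take $b=0$. We have
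\[
\pi_a(L_\la L_{\nu-\la})=(\p+a\la)\bigl(\p+(1-a)\la+a\nu\bigr)e^{\nu T}.
\]
The coefficient of $\la^2$ is $a(1-a)e^{\nu T}$. So the module determines $a(1-a)$.
If $a\neq1$, then $\pi_a$ is surjective and the module is irreducible. In this case
the module also determines the operator $T$, and hence $a=L_0-\p T$.

Let $a=1$. Then $\pi_1(L_\la)=e^{\la T}\p$, so $\pi_1(U)=\C+\D\p$, and
$\oV(P;1,0)=P/\ker\p$. A nonzero class $\bar p$ generates this module, since
$\D\p p=P$. The annihilator of $\p p$ in $\D$ is
$\{d\in\D\mid(\D d\p)\bar p=0\}$, so the module determines $P$. Finally,
$\p:V(P;1,0)\to V(P;0,0)$ is a homomorphism, which gives the last assertion.
\end{proof}

Since $\ad\p$ is locally nilpotent on $U$, we can form the Ore localization
$U_\p=U[\p^{-1}]$. Put $\tau=\p^{-1}L_0$. From $[L_0,\p]=\p$ we get $[\tau,\p]=1$.
Hence $\p^{\pm1}$ and $\tau$ generate a subalgebra
$R=\bigoplus_{m\in\Z}\p^m\C[L_0]$ isomorphic to $\D[\p^{-1}]$. Define elements
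$z_k$ by
\begin{equation}\label{eq-z}
L_\la e^{-\la\tau}=\sum_{k\geq0}z_k\p^{1-k}\la^k,\qquad\text{that is,}\qquad
z_k=\sum_{i+j=k}\frac{(-1)^j}{i!\,j!}L_{i-1}\tau^j\p^{k-1}.
\end{equation}
Let $H$ be the algebra generated by $z_2$ and $z_3$. The next two lemmas give what
we need from the approach of \cite{LZ}.

\begin{lem}\label{lem-split}
We have $H\subseteq U$ and $\p L_1=2z_2+L_0(L_0-1)$, and multiplication is an
algebra isomorphism $R\ot H\to U_\p$. The extension $\pi_a:U_\p\to\D[\p^{-1}]$ maps
$R$ isomorphically onto $\D[\p^{-1}]$, and maps $H$ onto $\C$.
\end{lem}
\begin{proof}
By Eq.~\eqref{eq-br}, $L_\la e^{-\la\tau}$ commutes with $\p$, and so does each
$z_k$. The eigenvalues of $\ad L_0$ on $L_{i-1}$, $\tau$, $\p$ are $1-i$, $-1$, $1$.
So $z_k$ commutes with $L_0$, and hence with $R$. The elements $\tau^j\p^j$ and
$\p\tau^k\p^{k-1}$ of $R$ commute with $L_0$, so they lie in $\C[L_0]$. Therefore
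each term of $z_k$ lies in $U$. We compute $z_0=1$, $z_1=0$ and
$2z_2=\p(L_1-L_0\tau)=\p L_1-L_0(L_0-1)$.

By Eq.~\eqref{eq-z}, $RH$ contains the generators $L_{-1},L_0,L_1,L_2$ of $W_1$. So
$R\ot H\to U_\p$ is surjective. As $R$ is central simple, the kernel is $R\ot J$ for
an ideal $J$ of $H$, and $J=0$ because $H\subseteq U_\p$. Finally,
$\pi_a(\tau)=T+a\p^{-1}$. So $\pi_a|_R$ is an isomorphism, and $\pi_a(H)$ is
central.
\end{proof}

\begin{lem}\label{lem-H}
On a finite-dimensional irreducible $H$-module $E$, the algebra $H$ acts through
the character $\pi_a|_H$ for some $a\in\C$.
\end{lem}
\begin{proof}
Choose $\gamma\in\C$ such that $2z_2+\beta(\beta-1)$ is invertible on $E$ for all
$\beta\in\gamma+\Z$. The $R$-module $R/R(L_0-\gamma)$ is irreducible. It has the
basis $\p^m$, $m\in\Z$, with $L_0$-eigenvalues $\gamma+m$. So
$Y=R/R(L_0-\gamma)\ot E$ is an irreducible $U_\p$-module, and it is a sum of
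finite-dimensional $L_0$-eigenspaces. By the choice of $\gamma$, the operator
$\p L_1$ is invertible on each of them.

A $U$-submodule $Y'$ is the sum of its $L_0$-eigenspaces, so $\p L_1Y'=Y'$. Thus
$\p^{-1}Y'\subseteq Y'$, and $Y$ is irreducible over $U$. By Proposition
\ref{pro-known}(c), $Y$ is killed by $\ker\pi_a\subseteq U$ for some $a$. This
kernel contains $z-\pi_a(z)$ for all $z\in H$.
\end{proof}

Let $U_k$ be the span of the words of length at most $k$ in $L_{-1},L_0,L_1,L_2$.
The {\bf Gelfand--Kirillov dimension} of an irreducible $Vir$-module $V$ is
$\GK V=\limsup_k\log(\dim U_kv)/\log k$, where $v$ is any nonzero vector.

\begin{thm}\label{thm-vir}
For a non-trivial irreducible generalized conformal module $V$ over $Vir$, the
following statements are equivalent:
\begin{enumerate}
\item $V$ has finite rank, and all eigenspaces of $\p$ are finite-dimensional;
\item $\GK V<2$;
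\item $V\cong\oV(P;a,b)$ for an irreducible $\D$-module $P$ and $a,b\in\C$ with
$a\neq0$.
\end{enumerate}
The numbers $a,b$ and the isomorphism class of $P$ are uniquely determined by $V$.
\end{thm}
\begin{proof}
Uniqueness is in Proposition \ref{pro-tensor}. By the facts on irreducible
$\D$-modules in Section 2, (c) implies (a) and (b). Now assume (a) or (b), and take
$b=0$. By Lemma \ref{lem-inj}, there are two cases.

{\it Case 1: $\p$ is locally nilpotent.} The space $N=\ker\p$ is nonzero and
$L_0$-stable. We claim that it contains an eigenvector of $L_0$. This is clear under
(a). Assume (b), and suppose that $N$ is torsion-free over $\C[L_0]$. For $w\in N$
we have
\[
\p L_1^iw=-iL_1^{i-1}(2L_0-i+1)w .
\]
By induction on $m$, a relation $\sum_{i=0}^mL_1^iw_i=0$ with $w_i\in N$ forces all
$w_i=0$. So for $0\neq w\in N$, the vectors $L_1^iL_0^jw$ are linearly independent.
This contradicts (b), and the claim follows.

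Take $v\neq0$ with $\p v=0$ and $L_0v=hv$. The $W_1$-module induced from this
character of $\C\p+\C L_0$ is $L_0$-diagonalizable, and is generated by its
one-dimensional $h$-eigenspace. It therefore has a unique irreducible quotient, so
$h$ determines $V$. As $V$ is non-trivial, $h\neq0$. The vector $1$ of
$V(\Delta_0;h+1,0)$ satisfies the same two equations as $v$. By Proposition
\ref{pro-tensor}, this module is irreducible and has the form (c); for $h=-1$ we use
$\p\Delta_0=\Delta_0$. Hence it is isomorphic to $V$.

{\it Case 2: $\p$ is injective.} Then $V$ embeds in $V_\p=U_\p\ot_UV$. Every nonzero
$U$-submodule of $V_\p$ meets $V$, and so contains $V$. In particular, $V_\p$ is
irreducible over $U_\p$. For $0\neq v\in V$, the vectors $\p^iL_0^jv$ with
$i,j\geq0$ are linearly dependent, under either hypothesis. By Lemmas \ref{lem-iso}
and \ref{lem-split},
\[
V_\p=Q\ot E,
\]
where $Q$ is irreducible over $R$ and $E$ is irreducible over $H$. We claim that
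$\dim E<\infty$.

Assume (a). If $Q$ is torsion-free over $\C[\p]$, then $\dim E$ is at most the rank
of $V$. Otherwise $Q$ contains a $\p$-eigenvector $q$, whose eigenvalue is nonzero.
Every vector of $q\ot E$ is moved into $V$ by a power of $\p$, so it already lies in
$V$. Thus $q\ot E$ lies in a $\p$-eigenspace of $V$, and $\dim E<\infty$.

Assume (b), and suppose that $\dim E=\infty$. Choose $0\neq v=q\ot u\in V$. Let $F_k$
and $H_k$ be the spans of the words of length at most $k$ in $\p,L_0$ and in
$z_2,z_3$, respectively. The spaces $H_ku$ increase strictly, since $E$ is
irreducible. The spaces $F_kq$ also increase strictly: on a finite-dimensional space
stable under $\p$ and $L_0$, the relation $[L_0,\p]=\p$ would make $\p$ nilpotent.
Hence $\dim F_kH_kv\geq(k+1)^2$. Since $H\subseteq U$, we have
$F_kH_k\subseteq U_{mk}$ with $m$ independent of $k$. This contradicts (b) and
proves the claim.

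By Lemmas \ref{lem-split} and \ref{lem-H}, $V_\p$ is the pullback of an irreducible
$\D[\p^{-1}]$-module along some $\pi_a$. Its vectors have nonzero annihilators in
$\D$, so it contains an irreducible $\D$-submodule $P$, on which $\p$ is injective.
If $a\neq0$, then $P=\oV(P;a,0)$ is an irreducible $U$-submodule of $V_\p$. If
$a=0$, then $\p P\cong\oV(P;1,0)$ is one. In both cases this submodule equals $V$.
\end{proof}

\begin{cor}\label{cor-finite}
The finite non-trivial irreducible generalized conformal modules over $Vir$ are
exactly the modules $V_{a,b,C(\p)}$ such that $a\neq0$ and $\frac{d}{d\p}+C(\p)$
acts irreducibly on $\C(\p)^n$.
\end{cor}
\begin{proof}
Such a module is free of finite rank, so it satisfies Theorem \ref{thm-vir}(a).
Being free, it equals $V(P;a,b)$ with $P$ finite and irreducible. The converse
follows from Proposition \ref{pro-tensor}.
\end{proof}

\begin{cor}\label{cor-torsion}
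Let $V$ be a non-trivial irreducible generalized conformal module over $Vir$ with
$0<\dim\ker(\p-\alpha)<\infty$ for some $\alpha\in\C$. Then
$V\cong\oV(\Delta_\alpha;a,b)$ for some $a\neq0$ and $b$. In particular,
$\dim\ker(\p-\alpha)=1$.
\end{cor}
\begin{proof}
By Lemma \ref{lem-inj}, $\p-\alpha$ is locally nilpotent. So Theorem
\ref{thm-vir}(a) holds, and $P$ must be $\Delta_\alpha$.
\end{proof}

\begin{rmk}
The module $U^\alpha_{a,b}$ of \cite[Section 5]{WH} is
$V(\Delta_\alpha;1-a,b-\alpha)$. Corollary \ref{cor-torsion} thus shows that finite
coranks greater than one do not occur. When $L_{-1}$ acts invertibly, this corollary
concerns Whittaker modules of the kind studied in \cite{ZL}.
\end{rmk}

\begin{rmk}
The case $b=0$ of Theorem \ref{thm-vir} classifies the irreducible $W_1$-modules of
Gelfand--Kirillov dimension less than two. The bound is sharp. Let $M=M_{1,0}$, and
consider the $W_1$-module $M\ot M\{1\}$. Each vector of $M$ is killed by $t^mW_1$,
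and each vector of $M\{1\}$ by $(t-1)^mW_1$, for large $m$. By the Chinese remainder
theorem, every submodule is stable under $W_1\oplus W_1$. So the module is
irreducible. It has at most quadratic growth, and infinite rank over $\C[L_{-1}]$.
By Theorem \ref{thm-vir}, its Gelfand--Kirillov dimension is exactly two.
\end{rmk}

\section{Classification of finite irreducible generalized conformal modules over
finite Lie conformal algebras}

In this section, $\A$ is a finite Lie conformal algebra. We first study the modules
on which $x_\la e^{-\la T}$ has degree at most one in $\p$. We then show that every
finite non-trivial irreducible module has this form, and deduce the classification.

\subsection{Modules defined by symbols}
Let $P$ be a nonzero $\D$-module and $E$ a nonzero vector space. Given linear maps
$\phi:\A\to\C[[\la]]$ and $\psi:\A\to(\End E)[[\la]]$, consider the operators
\begin{equation}\label{eq-normal}
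x_\la=\bigl(\phi_x(\la)\p+\psi_x(\la)\bigr)e^{\la T}
\end{equation}
on $P\ot E$. Using $e^{\la T}\p=(\p+\la)e^{\la T}$ and comparing coefficients of
$\p$, we see that they define an $\A$-module if and only if, for all $x,y\in\A$,
\begin{align}
&\phi_{\p x}(\la)=-\la\phi_x(\la),\qquad\psi_{\p x}(\la)=-\la\psi_x(\la),
\label{eq-s1}\\
&\phi_{[x_\la y]}(\la+\mu)=(\la-\mu)\phi_x(\la)\phi_y(\mu),\label{eq-s2}\\
&\psi_{[x_\la y]}(\la+\mu)=\la\phi_y(\mu)\psi_x(\la)-\mu\phi_x(\la)\psi_y(\mu)
+[\psi_x(\la),\psi_y(\mu)].\label{eq-s3}
\end{align}

\begin{defi}
A pair $(\phi,\psi)$ satisfying Eqs.~\eqref{eq-s1}--\eqref{eq-s3} is a
{\bf symbol}. It is {\bf irreducible} if $\dim E<\infty$ and the coefficients of the
$\psi_x$ act irreducibly on $E$. It is {\bf polynomial} if all $\phi_x$ and $\psi_x$
are polynomials.
\end{defi}

Let $M(\phi,\psi)$ be the module \eqref{eq-normal} for $P=\C[\p]$ and
$T=\frac{d}{d\p}$. It is conformal exactly when the symbol is polynomial, provided
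that $\dim E<\infty$. For general $P$, the module \eqref{eq-normal} is
$M(\phi,\psi)_P$. Also $M(\phi,\psi)\{c\}=M(e^{c\la}\phi,e^{c\la}\psi)$.

Suppose that $\phi$ satisfies Eqs.~\eqref{eq-s1} and \eqref{eq-s2}. The coefficients
of the series $x_\la-\phi_x(\la)\p$ span a complement $\mathcal S_\phi$ of $\C\p$ in
$\Lie(\A)^e$. By Eq.~\eqref{eq-br}, these series satisfy Eq.~\eqref{eq-s3} in place
of $\psi_x(\la)$. So $\mathcal S_\phi$ is a subalgebra, and the symbols
$(\phi,\psi)$ correspond to the representations of $\mathcal S_\phi$. In particular,
$M(0,\psi)=\C[\p]\ot E$ is the module induced from a $\Lie(\A)^+$-module $E$.

\begin{lem}\label{lem-burn}
Let $(0,\psi)$ be an irreducible symbol with $\psi\neq0$. Then the coefficients of
the series $\psi_x(\la)e^{\la T}$, $x\in\A$, generate the algebra $\C[T]\ot\End E$.
\end{lem}
\begin{proof}
Let $B$ be the algebra that they generate. It is stable under $\frac{d}{dT}$. It is
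infinite-dimensional, because the generators have unbounded degree in $T$. By
Burnside's theorem, evaluation at $T=0$ maps $B$ onto $\End E$. So $B$ spans
$\C(T)\ot\End E$ over $\C(T)$. It follows that $B$ is a prime algebra with a
polynomial identity, and that its center is $B\cap\C[T]$.

By Posner's theorem \cite[Section 13.6]{MR}, a prime algebra with a polynomial
identity whose center is a field is finite-dimensional over that field. Hence $B$
contains a non-constant polynomial in $T$, and differentiating gives $T\in B$.
Multiplying the generating series by $e^{-\la T}$, we get $\End E\subseteq B$.
\end{proof}

\begin{lem}\label{lem-eval}
Let $\rho:\Lie(\A)^+\to\s$ be a surjective homomorphism onto a finite-dimensional
simple Lie algebra. Then $\A/\Rad\A$ has a direct summand $\Cur\s$ such that $\rho$
is the projection to $\s[t]$ followed by evaluation at some $c\in\C$. In particular,
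$\{\rho(x_\la)\mid x\in\A\}=e^{c\la}\s[\la]$.
\end{lem}
\begin{proof}
The $x_{(k)}$ with $x\in\Rad\A$ span a solvable ideal, which $\rho$ kills. So we may
assume that $\A$ is a direct sum as in Proposition \ref{pro-known}(b). Since $W_1$ is
simple and infinite-dimensional, $\rho$ kills each copy of $W_1$. For a summand
$Vir\ltimes\Cur\g$, it then also kills $[W_1,\g[t]]=\g[t]$. The images of the
remaining algebras $\g[t]$, with $\g$ simple, are commuting ideals of $\s$. So
exactly one of them is nonzero. Finally, the maximal ideals of $\g[t]$ are the
$(t-c)\g[t]$.
\end{proof}

The next lemma shows that a symbol with $\phi\neq0$ is polynomial up to a shift.

\begin{lem}\label{lem-poly}
Let $(\phi,\psi)$ be an irreducible symbol with $\phi\neq0$, and let $\K=\ker\phi$.
Then $(e^{-c\la}\phi,e^{-c\la}\psi)$ is polynomial for some $c\in\C$. Moreover, $\K$
is an ideal with $\A/\K\cong Vir$, and the coefficients of the $\psi_y$ with
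$y\in\K$ act irreducibly on $E$.
\end{lem}
\begin{proof}
Call a series $F(\la,\mu)$ {\bf local} if it is killed by a power of
$\p_\la-\p_\mu$, where $\p_\la,\p_\mu$ are the partial derivatives. Equivalently,
$F(\la,\nu-\la)$ has bounded degree in $\la$. The left sides of Eqs.~\eqref{eq-s2}
and \eqref{eq-s3} are local, because $[x_\la y]$ is a polynomial in $\la$.

{\it Step 1: the map $\phi$.} Let $\phi_x,\phi_y\neq0$. By Eq.~\eqref{eq-s2},
$(\la-\mu)\phi_x(\la)\phi_y(\mu)$ is local. Writing it in the variables $\la-\mu$ and
$\la+\mu$, we see that $\phi_x(\la)\phi_y(\mu)$ is local. Expand
$(\p_\la-\p_\mu)^m\phi_x(\la)\phi_y(\mu)=0$, and take the coefficient of a power of
$\mu$ that occurs in $\phi_y$. This gives a nonzero linear differential equation with
constant coefficients for $\phi_x$. By symmetry there is one for $\phi_y$.

Thus $\phi_x=\sum_ce^{c\la}f_c(\la)$ and $\phi_y=\sum_de^{d\mu}g_d(\mu)$ are finite
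sums with polynomials $f_c,g_d$. The spaces $e^{c\la+d\mu}\C[\la,\mu]$ are
independent, and $\p_\la-\p_\mu$ acts invertibly on those with $c\neq d$. Hence only
one exponent $c$ occurs, and it is the same for all elements of $\A$. After
multiplying the symbol by $e^{-c\la}$, we may assume that all $\phi_x$ are
polynomials.

If $\phi_x\neq0$, the leading coefficient in $\la$ of
\begin{equation}\label{eq-ell}
\phi_{[x_\la x]}(\nu)=(2\la-\nu)\phi_x(\la)\phi_x(\nu-\la)
\end{equation}
is a nonzero constant. So the subalgebra generated by $x$ contains an element $\ell$
with $\phi_\ell=1$. By Eqs.~\eqref{eq-s1} and \eqref{eq-s2}, $\K$ is an ideal,
$\A=\C[\p]\ell\oplus\K$, and $[\ell_\la\ell]\equiv(\p+2\la)\ell$ modulo $\K[\la]$.

{\it Step 2: the ideal $\K$.} Let $\mathfrak r$ be the span of the coefficients of
all $\psi_x$, and $\mathfrak k$ the span of those with $x\in\K$. By
Eq.~\eqref{eq-s3}, $\mathfrak r$ is a Lie subalgebra of $\End E$ and $\mathfrak k$ is
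an ideal of it. Write $\psi_\ell(\la)\equiv\sum_ke_k\la^k/k!$ modulo $\mathfrak k$.
The $e_k$ span $\mathfrak r/\mathfrak k$, and Eq.~\eqref{eq-s3} gives
\[
[e_0,e_k]=0,\qquad[e_j,e_k]=(j-k)e_{j+k-1}\qquad(j,k\geq1).
\]
The $e_k$ with $k\geq1$ belong to distinct eigenvalues of $\ad e_1$, so almost all of
them vanish. Hence $\mathfrak r/\mathfrak k$ is solvable. Since $\mathfrak r$ acts
irreducibly, $\s=[\mathfrak r,\mathfrak r]$ is semisimple or zero, and
$\mathfrak r\subseteq\s\oplus\C\,\mathrm{id}$. Therefore $\s\subseteq\mathfrak k$,
and $\mathfrak k$ acts irreducibly.

{\it Step 3: the map $\psi$.} Let $\s'$ be a simple ideal of $\s$, and $\psi'$ the
$\s'$-component of $\psi$. It satisfies Eqs.~\eqref{eq-s1} and \eqref{eq-s3}, and so
defines a surjective homomorphism $\Lie(\K)^+\to\s'$. As $\K$ is finite, Lemma
\ref{lem-eval} gives $\psi'(\K)=e^{d\la}\s'[\la]$ for some $d\in\C$. For $g\in\s'$,
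choose $y\in\K$ with $\psi'_y(\mu)=e^{d\mu}g$. Then Eq.~\eqref{eq-s3} for the pair
$(\ell,y)$ gives
\[
-\mu g+[\psi'_\ell(\la),g]\in e^{d\la}\s'[\la,\mu].
\]
The coefficient of $\mu$ shows that $d=0$. So $[\psi'_\ell(\la),g]$ is a polynomial
for every $g$, and hence $\psi'_\ell$ is a polynomial. Thus all $\psi'_x$ are
polynomials.

It remains to treat $\theta_x=\tr\psi_x$. For $y\in\K$, Eq.~\eqref{eq-s3} gives
$-\mu\theta_y(\mu)=\theta_{[\ell_\la y]}(\la+\mu)$. Setting $\la=-\mu$ shows that
$\theta_y$ is a polynomial. For the pair $(\ell,\ell)$, it shows that
$f(\la)-f(\mu)$ is local, where $f(\la)=\la\theta_\ell(\la)$. So
$f^{(m)}(\la)=(-1)^mf^{(m)}(\mu)$ for some $m\geq1$. Then $f^{(m)}$ is constant, and
$\theta_\ell$ is a polynomial.
\end{proof}

\subsection{Existence of a symbol}
We now construct the operator $T$ on a given finite irreducible module.

\begin{lem}\label{lem-abelian}
Let $V$ be a finite irreducible $\A$-module, and let $I$ be an abelian ideal of $\A$
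that acts non-trivially. Then $V\cong M(\phi,\psi)_P$ for a finite irreducible
$\D$-module $P$ and an irreducible symbol with $\phi(I)=0$.
\end{lem}
\begin{proof}
By Lemma \ref{lem-inj}, $V\cong\C[\p]^n$. Let $Z\subseteq\End V$ be the algebra
generated by all $y_{(k)}$ with $y\in I$. It is commutative and stable under
$\ad\Lie(\A)^e$. Its elements are killed by powers of $\ad\p$, so they are
$n\times n$ matrices of differential operators on $\C[\p]$. Thus $Z$ embeds in the
$n\times n$ matrices over the division ring of fractions of the Weyl algebra.
Commuting nilpotent matrices over a division ring can be made strictly triangular
simultaneously. So the nilradical $N$ of $Z$ satisfies $N^n=0$. In characteristic
zero, $N$ is stable under derivations. Hence $NV$ is a proper submodule, and $N=0$.

Let $Z_0$ be the centralizer of $\p$ in $Z$, and let $0\neq z\in Z_0$. Since $z$ is
$\C[\p]$-linear and not nilpotent, it is not locally nilpotent. Also $(\ad z)^2$
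kills the operators from $\Lie(\A)^e$. By Lemma \ref{lem-inj}, $z$ is injective.

Take $y\in I$ acting non-trivially, and the least $k$ such that $w=y_{(k)}$ is
nonzero on $V$. Put $w'=y_{(k+1)}/(k+1)$. Then $w\in Z_0$ and $[w',\p]=w$. We claim
that $Z_0=\C$. Let $z\in Z_0$. By the Cayley--Hamilton theorem, $f(\p,z)=0$ for some
nonzero polynomial $f(X,Y)$. Choose $f$ of least degree in $X$, and let $f_X$ be its
partial derivative. Then
\[
0=[w',f(\p,z)]=w\,f_X(\p,z).
\]
As $w$ is injective, minimality gives $f_X=0$. So $z$ is algebraic over $\C$. Then
some $z-\alpha\in Z_0$ is not injective, and hence is zero. This proves the claim.

In particular, $w$ is a nonzero scalar, and $T=w'/w\in Z$ satisfies $[T,\p]=1$. For
$x\in\A$, the series $x_\la e^{-\la T}$ commutes with $\p$. Therefore so does
\[
\phi_x(\la):=[T,x_\la e^{-\la T}]=[T,x_\la]e^{-\la T}\in Z[[\la]].
\]
By the claim, $\phi_x\in\C[[\la]]$. Clearly $\phi(I)=0$. The series
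$\psi_x(\la):=x_\la e^{-\la T}-\phi_x(\la)\p$ commutes with both $\p$ and $T$. Since
$V$ has finite rank, every vector has a nonzero annihilator in $\D$. So Lemma
\ref{lem-iso} gives $V=P\ot E$, with the action \eqref{eq-normal}. Finally, $P$ is
finite and $\dim E\leq n$, because $V\cong\C[\p]^n$.
\end{proof}

\begin{pro}\label{pro-symbol}
Every finite non-trivial irreducible $\A$-module $V$ is isomorphic to
$M(\phi,\psi)_P$ for a finite irreducible $\D$-module $P$ and an irreducible symbol.
\end{pro}
\begin{proof}
Symbols pull back along surjections, so we may assume that $\A$ acts faithfully. If
$\Rad\A\neq0$, then $\A$ has a nonzero abelian ideal, and Lemma \ref{lem-abelian}
applies. Otherwise, Proposition \ref{pro-known}(b) gives
$\A=Vir^{\oplus r}\ltimes\Cur\g$, where $\g$ is semisimple or zero and each copy of
$W_1$ commutes with $\g\subseteq\g[t]$.

{\it Case 1: $\g=0$.} For $r=1$ we use Corollary \ref{cor-finite}. Suppose that
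$r\geq2$, and let $L^1,L^2$ be the generators of two summands. The operators
$d_i=L^i_{(0)}$ are commuting matrices over $\C[\p]$. The monomials of degree at most
$k$ in them span a space of dimension $O(k)$. So $d_1,d_2$ satisfy a nonzero
polynomial relation. The ideal of relations is bigraded, because
$[L^i_{(1)},d_j]=\delta_{ij}d_j$. Hence it contains a monomial, and some $d_i$ is not
injective. By Lemma \ref{lem-inj}(a) and finiteness, $d_i^m=0$ for some $m$. Now
$L^i_{(k)}$ is a multiple of $(\ad d_i)^{2m}L^i_{(k+2m)}=0$, which contradicts
faithfulness.

{\it Case 2: $\g\neq0$.} Fix a triangular decomposition
$\g=\n^-\oplus\h\oplus\n^+$, and let $h_0$ be the sum of the positive coroots. Put
$\A^0=Vir^{\oplus r}\ltimes\Cur\h$. Then
\[
\Lie(\A)^e=\n^-[t]\oplus\Lie(\A^0)^e\oplus\n^+[t],
\]
and the middle term centralizes $\h$. The Lie algebra $\g$ acts $\C[\p]$-linearly on
the free module $V$. It acts non-trivially, as $[\g,\g[t]]=\g[t]$. By the theory of
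finite-dimensional representations over $\C(\p)$, $V$ is a finite sum of $\h$-weight
spaces with integral weights. Choose a weight $\Lambda$ with $\Lambda(h_0)$ maximal.
Then $\Lambda\neq0$, and $\n^+[t]$ kills the weight space $V_\Lambda$. By the PBW
theorem, $V_\Lambda$ is a finite irreducible $\A^0$-module, and $V$ is the unique
irreducible quotient of the module induced from $V_\Lambda$.

The abelian ideal $\Cur\h$ of $\A^0$ acts non-trivially on $V_\Lambda$. By Lemma
\ref{lem-abelian}, $V_\Lambda=P\ot E_0$, where $P$ is finite and irreducible and the
action is given by an irreducible symbol $(\phi,\psi^0)$ with $\phi(\Cur\h)=0$.
Extend $\phi$ by zero on $\Cur\g$. Eq.~\eqref{eq-s2} still holds, since
$\A/\Cur\g=\A^0/\Cur\h$. Then
\[
\mathcal S_\phi=\n^-[t]\oplus\mathcal S^0\oplus\n^+[t],\qquad
\mathcal S^0=\mathcal S_\phi\cap\Lie(\A^0)^e,
\]
and $E_0$ is an irreducible $\mathcal S^0$-module on which $\h$ acts by $\Lambda$. Let
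$\n^+[t]$ act on $E_0$ by zero, and let $E$ be the unique irreducible quotient of the
induced $\mathcal S_\phi$-module. Then $E=U(\n^-[t])E_0$, and $E_0$ is the space of
vectors killed by $\n^+[t]$. Let $(\phi,\psi)$ be the corresponding symbol on $E$.
Put $V'=M(\phi,\psi)_P=P\ot E$, so that $V'_\Lambda=V_\Lambda$ as $\A^0$-modules.

We claim that $V'$ is irreducible. For $g\in\g$ we have
$g_\la=e^{\la T}\ot\psi_g(\la)$. So the vectors killed by $\n^+[t]$ are exactly those
of $P\ot E_0$. A nonzero submodule $X$ contains such a nonzero vector, namely a weight
vector whose $h_0$-eigenvalue is maximal. Hence $X\supseteq P\ot E_0$. If
$X\supseteq P\ot u$, then $X$ contains the coefficients of
\[
g_\la(e^{-\la T}p\ot u)=p\ot\psi_g(\la)u\qquad(p\in P,\ g\in\g).
\]
As $E=U(\n^-[t])E_0$, we get $X=V'$. Thus $V'$ is irreducible, and $V'\cong V$ by the
uniqueness of the irreducible quotient. Comparing ranks gives $\dim E<\infty$.
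\end{proof}

\subsection{The classification}

\begin{defi}
An $\A$-module is {\bf basic} if it is either
\begin{enumerate}
\item a finite non-trivial irreducible conformal module, or
\item the module $\C[\p]\ot E$ induced from a non-trivial finite-dimensional
irreducible $\Lie(\A)^+$-module $E$.
\end{enumerate}
\end{defi}

The modules in (a) are known from \cite{CK,DK}. Those in (b) are listed in
Proposition \ref{pro-fd} below.

\begin{thm}\label{thm-main}
Let $\A$ be a finite Lie conformal algebra. The finite non-trivial irreducible
generalized conformal modules over $\A$ are exactly the twists $M_P$, where $M$ is
basic and $P$ is a finite irreducible $\D$-module. For two such twists,
$M_P\cong M'_{P'}$ if and only if $M'\cong M\{-c\}$ and $P'\cong P\{c\}$ for some
$c\in\C$.
\end{thm}
\begin{proof}
Call an irreducible symbol {\bf reduced} if it is polynomial or has $\phi=0$. For such
a symbol, put $\K=\ker\phi$. The coefficients of $\psi(\K)$ act irreducibly on $E$.
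This is trivial if $\phi=0$, and follows from Lemma \ref{lem-poly} otherwise.

{\it Step 1: every module is a twist.} Let $V$ be finite, non-trivial and
irreducible. By Proposition \ref{pro-symbol} and Lemma \ref{lem-poly}, after a shift
of $T$ we have $V\cong M(\phi,\psi)_P$ with a reduced symbol. Since $P$ is free over
$\C[\p]$, a nonzero proper submodule of $M(\phi,\psi)$ would give one of $V$. So
$M(\phi,\psi)$ is irreducible and non-trivial, and hence basic.

{\it Step 2: every basic module $M$ is $M(\phi,\psi)$ for a reduced symbol.} Only
conformal $M$ need be considered. By Step 1, $M\cong M(\phi,\psi)_Q$ with a reduced
symbol and irreducible $Q$. If $\psi(\K)=0$, then $\phi\neq0$ and $M$ is a module over
$\A/\K\cong Vir$. So $M\cong M_{a,b}$ by Proposition \ref{pro-known}(a), and we are
done.

Otherwise, let $f(\la)\neq0$ be a matrix entry of some $\psi_y$ with $y\in\K$. As $M$
is conformal, $f(\la)e^{\la T}q$ is a polynomial in $\la$ for each $q\in Q$. The
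coefficient of a high power of $\la$ gives a nonzero polynomial in $T$ that kills $q$.
So $T$ has an eigenvector, and $Q\cong\D/\D(T-c)$ for some $c$. Hence
$M\cong M(e^{c\la}\phi,e^{c\la}\psi)$. This symbol is polynomial, because $M$ is
conformal.

{\it Step 3: irreducibility.} Let $M=M(\phi,\psi)$ be basic with a reduced symbol, and
let $P$ be finite and irreducible. If $\psi(\K)=0$, then $M_P=V(P;a,b)$ with $a\neq0$,
and Proposition \ref{pro-tensor} applies. Otherwise, we apply Lemma \ref{lem-burn} to
$\K$. It shows that the operators $y_{(k)}$ with $y\in\K$ generate $\C[T]\ot\End E$.
Together with $\p$ they generate $\D\ot\End E$, which acts irreducibly on $P\ot E$.

{\it Step 4: isomorphisms.} The stated condition is clearly sufficient. Conversely,
identify $M_P$ with $M'_{P'}$. We get two expressions \eqref{eq-normal} for one action,
with reduced symbols $(\phi,\psi)$, $(\phi',\psi')$ and operators $T$, $T'$.

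Suppose that $\phi'(\K)\neq0$. By Eq.~\eqref{eq-ell}, there is $\ell\in\K$ with
$\phi'_\ell=1$. Then $\psi_\ell(0)=\ell_{(0)}=\p+\psi'_\ell(0)$. So $\p$ is a
difference of commuting operators that are algebraic over $\C$, which is impossible on
a free module. By symmetry, $\ker\phi'=\K$.

If $\K$ acts trivially, then $M$ and $M'$ are conformal modules over $\A/\K\cong Vir$,
and Proposition \ref{pro-tensor} gives the assertion with $c=0$. Otherwise, by Step 3,
$\C[T]$ and $\C[T']$ both equal the center of the algebra generated by the $y_{(k)}$
with $y\in\K$. Since $[T',\p]=1$, we get $T'=T+c$ for some $c\in\C$. Thus
$P\{c\}\ot E=P'\ot E'$ as $\D$-modules. By Schur's lemma, this identification is the
tensor product of an isomorphism $P\{c\}\to P'$ and a linear bijection $E\to E'$.
Under the latter, Eq.~\eqref{eq-normal} gives $\phi'=e^{-c\la}\phi$ and
$\psi'=e^{-c\la}\psi$. Hence $M'\cong M\{-c\}$.
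\end{proof}

It remains to list the basic modules of the second kind. Let $\Cur\g_0$ be the sum of
the direct summands of $\A/\Rad\A$ of the form $\Cur\g$. For a $\g_0$-module $F$, let
$F(c)$ be its pullback along $\Lie(\A)^+\to\g_0[t]\to\g_0$, where $t\mapsto c$. For
current algebras, the next statement is the classical description by evaluation
modules.

\begin{pro}\label{pro-fd}
The finite-dimensional irreducible $\Lie(\A)^+$-modules are the modules
$\C_\chi\ot E_1(c_1)\ot\cdots\ot E_r(c_r)$ with $r\geq0$. Here $\chi$ is a character of
$\Lie(\A)^+$, the $c_i$ are distinct, and the $E_i$ are non-trivial finite-dimensional
irreducible $\g_0$-modules.
\end{pro}
\begin{proof}
These modules are irreducible by the Chinese remainder theorem. Conversely, let $E$ be
finite-dimensional and irreducible. After tensoring with a character, the image of
$\Lie(\A)^+$ in $\End E$ is traceless, and hence semisimple or zero. So $E$ is a tensor
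product of irreducible modules over the simple ideals of this image. By Lemma
\ref{lem-eval}, these ideals correspond to distinct pairs formed by a simple ideal of
$\g_0$ and a point of $\C$. Now group the factors that have the same point.
\end{proof}

\begin{cor}
Let $\g$ be a finite-dimensional semisimple Lie algebra, and let $P$ run over the
finite irreducible $\D$-modules. The finite non-trivial irreducible generalized
conformal modules are as follows.
\begin{enumerate}
\item Over $Vir\ltimes\Cur\g$, they are the twists $M_P$ of the finite non-trivial
irreducible conformal modules $M$.
\item Over $\Cur\g$, they are the modules $P\ot E_1\ot\cdots\ot E_r$ with
\[
g_\la=\sum_{i=1}^re^{\la(T+c_i)}\ot g^{(i)}\qquad(g\in\g).
\]
Here $r\geq1$, the $c_i$ are distinct, the $E_i$ are non-trivial finite-dimensional
irreducible $\g$-modules, and $g^{(i)}$ is the action on $E_i$. Such a module is the
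twist of a finite irreducible conformal module by a finite irreducible $\D$-module if
and only if $r=1$.
\item Over a finite solvable $\A$, they are the modules $P$ with
$x_\la=\chi(x_\la)e^{\la T}$, where $\chi$ is a nonzero character of $\Lie(\A)^+$.
\end{enumerate}
\end{cor}
\begin{proof}
In (a), $\Lie(\A)^+$ is perfect and $\g_0=0$. So every basic module is conformal. In
(b) and (c), $\A$ has no quotient isomorphic to $Vir$. So every irreducible symbol has
$\phi=0$ by Lemma \ref{lem-poly}. The lists now follow from Propositions
\ref{pro-symbol} and \ref{pro-fd} and Theorem \ref{thm-main}. For the last assertion of
(b), the series $\sum_ie^{(c_i-c)\la}g^{(i)}$ are all polynomials exactly when $r=1$ and
$c=c_1$. We conclude by the isomorphism criterion of Theorem \ref{thm-main}.
\end{proof}

\end{document}
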